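\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\cD{\overline{\mathbb D}}
\newcommand\T{\mathbb T}
\newcommand\Kc{\mathcal K}
\newcommand\Vc{\mathcal V}
\newcommand\Hc{\mathcal H}
\newcommand\Fc{\mathcal F}
\newcommand\ba{\mathbf a}
\newcommand\bc{\mathbf c}
\newcommand\bn{\mathbf n}
\newcommand\wt{\widetilde}
\newcommand\di{\partial}
\newcommand\dist{\mathrm{dist}}

\begin{document}
\title{The Schoen--Yau problem for minimal surfaces with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act holomorphically on an open Riemann surface $X$ and orthogonally on $\R^n$, $n\ge3$, and suppose that there is a $G$-equivariant conformal minimal immersion $X\to\R^n$. Alarc\'on and Forstneri\v c found a proper one when $X$ is bordered, and asked for one that projects properly into a plane. For every $X$ of finite topology we construct one that projects properly into each of countably many prescribed planes. In $\R^3$ we prove that all planes, or almost all planes, can be achieved if and only if $X$ is a finitely punctured compact surface. For $X$ of arbitrary topology we determine when the projection into a $G$-invariant plane can be proper.
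\end{abstract}
\maketitle

\section{Introduction}

Two classical conjectures predicted that properness forces a minimal surface in $\R^3$ to be parabolic. Sullivan's conjecture, on proper surfaces of finite topology, was disproved by Morales \cite{Mor}. That of Schoen and Yau \cite[p.~18]{SY}, on surfaces with a proper projection into a plane, was disproved by Alarc\'on and L\'opez \cite{AL12}, whose examples realise every open Riemann surface. See \cite[Sect.~3.10]{AFL} for the history. This paper treats the second problem in the presence of symmetries. The main results are Theorems \ref{th:main}, \ref{th:sharp}, and \ref{th:invariant}.

Throughout, $X$ is a connected open Riemann surface and $G$ is a finite group that acts effectively on $X$ by holomorphic automorphisms and on $\R^n$, $n\ge3$, by orthogonal maps. A map $F:X\to\R^n$ is \emph{equivariant} if $F(gx)=gF(x)$ for all $g$ and $x$, and \emph{nondegenerate} if its image lies in no affine hyperplane. By Forstneri\v c \cite{F24}, with the correction made in \cite{AF26}, an equivariant conformal minimal immersion $X\to\R^n$ exists if and only if the following holds.
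\begin{itemize}
\item[(A)] For each $x\in X$ with nontrivial stabiliser $G_x$ there is a $G_x$-equivariant conformal linear embedding $T_xX\to\R^n$.
\end{itemize}
Our starting point is the following recent result.

\begin{theorem}[Alarc\'on and Forstneri\v c {\cite[Theorem 1.3]{AF26}}]\label{th:AF}
If $X$ is a bordered Riemann surface, $G$ acts freely on $bX$, and {\rm(A)} holds, then there is a proper nondegenerate equivariant conformal minimal immersion $X\to\R^n$.
\end{theorem}

By a \emph{plane} we mean a two-dimensional linear subspace $\Pi\subset\R^n$. We say that $F$ \emph{projects properly into} $\Pi$ if its composition with the orthogonal projection onto $\Pi$ is proper. Such an immersion is proper, hence complete. In \cite[Question 1.6]{AF26} it is asked whether (A) yields an equivariant conformal minimal immersion $X\to\R^3$ that projects properly into a plane.

An equivariant map that projects properly into $\Pi$ does so into every $g\Pi$. For the tetrahedral, octahedral, and icosahedral groups, the surface must therefore escape from at least three nonparallel cylinders at once. The constructions of \cite{AL12} and \cite{AF26} push a surface away from a single convex set, and so they do not apply. Our first result answers the question for all surfaces of finite topology, in every dimension and with the planes prescribed.

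\begin{theorem}\label{th:main}
Assume that $X$ has finite topology and {\rm(A)} holds. Given planes $\Pi_1,\Pi_2,\ldots$ in $\R^n$, there is a nondegenerate equivariant conformal minimal immersion $F:X\to\R^n$ that projects properly into every $\Pi_i$. Every nondegenerate equivariant conformal minimal immersion $X\to\R^n$ is a locally uniform limit of such maps with the same flux.

If $X$ is a finitely punctured compact Riemann surface, then $F$ can be chosen to project properly into all planes.
\end{theorem}

This contains Theorem \ref{th:AF}. The planes may be dense in the Grassmannian, and to our knowledge the result is new even for the trivial group. One would like to have all planes for every $X$. In $\R^3$ this is impossible, and the exact answer is as follows.

\begin{theorem}\label{th:sharp}
Assume that $n=3$, $X$ has finite topology, and {\rm(A)} holds. The following are equivalent.
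\begin{enumerate}[\rm(a)]
\item $X$ is a finitely punctured compact Riemann surface.
\item Some equivariant conformal minimal immersion $X\to\R^3$ projects properly into every plane.
\item Some conformal minimal immersion $X\to\R^3$ projects properly into almost every plane.
\end{enumerate}
Moreover, every immersion as in {\rm(c)} has finite total curvature.
\end{theorem}

Thus, in finite topology, the Schoen--Yau conjecture becomes true if one plane is replaced by almost every plane, while it stays false for any countable family of planes. The last assertion of the theorem is related to the cone lemma of Hoffman and Meeks \cite{HM} and to the Picard theorems of L\'opez \cite{Lop}. Those results obtain finite total curvature for surfaces that eventually avoid certain fixed closed sets. Here we only use that almost every line through the origin is met in a compact set.

In infinite topology the question, as posed, has a negative answer. Let $X=\{(z,y)\in\C^2:y^4=\sin z\}$, and let a generator of $\mathbb Z_4$ act on $X$ by $(z,y)\mapsto(z,\imath y)$ and on $\R^3=\C\times\R$ by $(w,t)\mapsto(\imath w,-t)$. Condition (A) holds, but every equivariant map sends the infinite discrete set $\{y=0\}$ to the origin. For invariant planes, fixed points are the only obstruction.

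\begin{theorem}\label{th:invariant}
Let $X$ be arbitrary, assume {\rm(A)}, and let $\Pi\subset\R^n$ be a $G$-invariant plane. There is an equivariant conformal minimal immersion $X\to\R^n$ that projects properly into $\Pi$ if and only if $G_x$ fixes a nonzero vector of $\Pi$ for all but finitely many $x\in X$.
\end{theorem}

\begin{remark}
We do not settle the case of infinite topology and noninvariant planes. In particular, for a polyhedral group acting freely on a surface of infinite topology, the question of \cite{AF26} remains open.
\end{remark}

Section \ref{sec:prelim} collects known results and constructs the sprays that control periods. Section \ref{sec:tools} provides ends that project properly into all planes, and an equivariant Riemann--Hilbert deformation along curved discs. Section \ref{sec:lemmas} contains the main lemmas. The key to Theorem \ref{th:main} is Lemma \ref{lem:gauge}, which replaces the distance to an arrangement of subspaces by a comparable function with mean convex level sets. The theorems are proved in Section \ref{sec:proofs}.

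\section{Preliminaries}\label{sec:prelim}

We write $u\cdot v$ for the complex bilinear product on $\C^n$ and call $u$ \emph{null} if $u\cdot u=0$. A map $F$ is a conformal minimal immersion if and only if $\omega=2\di F$ is a holomorphic null form without zeros. Then $dF=\Re\omega$, and the flux is given by the imaginary periods of $\omega$. A form is equivariant if $g^*\omega=g\omega$. Nondegeneracy is preserved by close approximation on a compact set with interior, and we use this without comment.

\begin{theorem}[{\cite[Theorems 1.1 and 5.1]{F24}, \cite[Theorems 1.1 and 2.4]{AF26}}]\label{th:FF}
Assume {\rm(A)}. There is a nondegenerate equivariant conformal minimal immersion $X\to\R^n$. Let $S\subset X$ be an invariant admissible Runge set whose interior contains all points with nontrivial stabiliser. Then every nonflat equivariant generalised conformal minimal immersion of class $\mathscr C^1$ on $S$ is a $\mathscr C^1(S)$-limit of equivariant conformal minimal immersions $X\to\R^n$.
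\end{theorem}

Here $S$ is a union of compact domains and arcs, and on the arcs the map comes with a null form whose real part is its differential \cite[Definitions 2.2 and 2.3]{AF26}. A map given on the domains extends to the arcs so as to follow any given path as closely as desired \cite[Lemma 3.5.4]{AFL}. We do this on one arc of each orbit and extend equivariantly.

\subsection{Compactification}
If $X$ has finite topology, then only finitely many points have nontrivial stabiliser, and the stabiliser of an end acts by rotations on an annular neighbourhood of it. Gluing in discs gives
\begin{equation}\label{eq:X}
X=\Sigma\setminus(E\cup\Delta),
\end{equation}
where $\Sigma$ is a compact Riemann surface with an action of $G$, $E$ is a finite invariant set, and $\Delta\subset\Sigma\setminus E$ is an invariant union of finitely many disjoint closed discs with analytic boundaries. In $\Delta$, only the centres of the discs can have nontrivial stabiliser.

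We use the Runge--Mergelyan theorem on $\Sigma$ in the following form \cite{Roy,Bis}. Let $K$ be compact and let the finite set $P\subset\Sigma\setminus K$ meet every component of $\Sigma\setminus K$. A function meromorphic near $K$ can be approximated by meromorphic functions on $\Sigma$ with no poles outside $K\cup P$. The differences are holomorphic and small on $K$ and vanish to a given order on a given finite set. Finitely many jets outside $K\cup P$ can also be prescribed. If $K$ is a finite graph, every continuous function can be approximated. Averaging over $G$ gives the invariant and equivariant versions.

Let $\Kc$ be the field of invariant meromorphic functions on $\Sigma$, and let $\Vc$ be the $\Kc$-vector space of equivariant meromorphic maps $\Sigma\to\C^n$. By Galois descent, $\Vc$ has dimension $n$ and the $\Kc$-valued form $u\cdot v$ is nondegenerate. By Tsen's theorem \cite{Lang}, every quadratic form in at least three variables over $\Kc$ has a nontrivial zero. Hence $\Vc$ has a basis $a,a',e_1,\ldots,e_{n-2}$ with $a,a'$ null, $a\cdot a'=1$, $q_i=e_i\cdot e_i\ne0$, and all other products zero. The element $a'$ may be any nonzero null element. We call a point \emph{regular} if its stabiliser is trivial and these maps are holomorphic and linearly independent there. All but finitely many points are regular.

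For $w$ in the span of the $e_i$ and $y\in\Vc$, the elements
\begin{equation}\label{eq:uv}
u=a+w-\tfrac12(w\cdot w)a',\qquad v=y-(y\cdot u)a'
\end{equation}
satisfy $u\cdot u=u\cdot v=0$. At finitely many regular points in distinct orbits, the values of such a pair can be prescribed, subject only to these equations and $u\cdot a'=1$. Whenever $u\cdot u=u\cdot v=0$, the skew map
\begin{equation}\label{eq:N}
N\xi=(u\cdot\xi)v-(v\cdot\xi)u\quad\text{satisfies}\quad N^2\xi=-(v\cdot v)(u\cdot\xi)u,\quad N^3=0.
\end{equation}
Thus $\exp N$ is an $SO(n,\C)$-valued meromorphic map, equivariant under conjugation.

\subsection{Period dominating sprays}
Let $M\subsetneq\Sigma$ be a connected, smoothly bounded, invariant compact domain, and let $P\subset\Sigma\setminus M$ be a finite invariant set meeting every component of $\Sigma\setminus M$. Let $\Lambda\subset M$ be an orbit with $|G|$ points. Choose an invariant graph $\Gamma\subset M$ that is a deformation retract of $M$ and whose vertices include $\Lambda$ and the points of $M$ with nontrivial stabiliser.

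Set $\Hc=H^1(M,\Lambda;\C^n)^G$. The class $[\alpha]\in\Hc$ of an equivariant holomorphic form $\alpha$ is determined by its integrals over the edges of $\Gamma$. It vanishes if and only if $\alpha=d\Phi$ with $\Phi|_\Lambda=0$, and then $\Phi$ is equivariant. The next lemma is a version of the sprays in \cite[Chap.~3]{AFL}, \cite{F24}, and \cite{ALar}.

\begin{lemma}\label{lem:spray}
Let $\omega$ be an equivariant null form, meromorphic near $M$, whose values do not lie in one complex line. There are equivariant holomorphic maps $S_t:\Sigma\setminus P\to SO(n,\C)$, meromorphic on $\Sigma$ and polynomial in $t\in\C^{\dim\Hc}$, with the following properties: $S_0=I$, the form $S_t\omega-\omega$ is holomorphic on $M$, and $t\mapsto[S_t\omega-\omega]\in\Hc$ is biholomorphic near $0$.
\end{lemma}

\begin{proof}
Consider the maps $N$ in \eqref{eq:N} that have poles only in $P$ and vanish at each pole of $\omega$ in $M$ to at least the order of that pole. It suffices to show that the classes $[N\omega]$ span $\Hc$. We then choose a basis $[N_i\omega]$ and put $S_t=\prod_i\exp(t_iN_i)$.

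If they do not span, they are annihilated by a nonzero invariant relative cycle $\sum_e c_e\,e$ on $\Gamma$, with $c_e\in\C^n$. The group acts freely on the edges. Fix an edge $e$ with $c_e\ne0$. We may multiply $N$ by any element of $\Kc$ with poles only in $P$, and these approximate all invariant continuous functions on $\Gamma$. Hence $c_e\cdot N\omega=0$ along $e$.

Every map \eqref{eq:N} has a nonzero $\Kc$-multiple of the kind considered, so this identity holds for all pairs \eqref{eq:uv}. At a regular point of $e$ where $\omega\neq0,\infty$, it says that $(u\cdot\omega)c_e-(u\cdot c_e)\omega$ is parallel to $u$ for a dense set of null vectors $u$. Taking $u$ outside the span of $c_e$ and $\omega$, with $u\cdot\omega\ne0$, shows that $\omega$ is parallel to $c_e$. This holds along $e$, hence everywhere, a contradiction.
\end{proof}

We record two consequences.

\smallskip\noindent(P1) \emph{Period correction.} Suppose that $\omega_{j,t}$ are equivariant forms depending holomorphically on $t$, that $\omega_{j,t}-\omega$ is holomorphic on $M$, and that $\omega_{j,t}-S_t\omega\to0$ uniformly on $\Gamma$, locally uniformly in $t$. Then for large $j$ there are $t_j\to0$ with $\omega_{j,t_j}-\omega=d\Phi_j$, where $\Phi_j$ is equivariant and vanishes on $\Lambda$.

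\smallskip\noindent(P2) \emph{General position.} Let $\omega=2\di F$ have no zeros in $M$ and no poles on $bM$, and let $Z\subset\R^n$ be a finite union of subspaces of codimension at least two. There are arbitrarily small equivariant holomorphic maps $\Phi$ near $M$ such that $F+\Re\Phi$ is a conformal minimal immersion sending $bM$ into $\R^n\setminus Z$.

To see this, take $\Lambda=Gz_0$ with $z_0\in bM$. The lemma gives equivariant maps $\Phi_\tau$, holomorphic in small $\tau\in\C^n$, with $d\Phi_\tau=S_{t(\tau)}\omega-\omega$, $\Phi_0=0$, and $\Phi_\tau(z_0)=\tau$. For $z$ in a neighbourhood of $z_0$ in $bM$, the map $\tau\mapsto F(z)+\Re\Phi_\tau(z)$ is a submersion. Hence this neighbourhood is sent off $Z$ for almost all small $\tau$. The same neighbourhood works for all small perturbations of $F$, so finitely many steps suffice.

\section{Main tools}\label{sec:tools}

\subsection{Ends that project properly into all planes}
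Step 1 below adapts the algebraic approximation of Alarc\'on and L\'opez \cite{AL22,AL26}, from whom we take the use of zeros of even order. Steps 2 and 3 control the projections.

\begin{proposition}\label{prop:ends}
Let $E\subset\Sigma$ be a nonempty finite invariant set and $Y=\Sigma\setminus E$. Let $K\subset Y$ be a smoothly bounded invariant compact domain that is a deformation retract of $Y$ and contains in its interior all points of $Y$ with nontrivial stabiliser. Let $F_0$ be a nondegenerate equivariant conformal minimal immersion defined near $K$. Then $F_0$ is a uniform limit on $K$ of equivariant conformal minimal immersions $F:Y\to\R^n$ with the same flux, such that $\di F$ is meromorphic on $\Sigma$ and $F$ projects properly into every plane.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{The form $\omega_0=2\di F_0$ is a uniform limit on $K$ of equivariant meromorphic null forms on $\Sigma$ with neither zeros nor poles in $Y$.}

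By Theorem \ref{th:FF} it suffices to approximate an equivariant holomorphic null form $\omega_1$ on $Y$ without zeros. Null elements span $\Vc$, so we may assume that $a'\cdot\omega_1\not\equiv0$. With a nonzero invariant meromorphic form $\theta$ on $\Sigma$, write
\[
\omega_1=\Big(xa+ya'+\sum v_ie_i\Big)\theta,\qquad 2xy+\sum q_iv_i^2=0,\qquad x\not\equiv0 .
\]
Let $K'\supset K$ be the complement of small invariant discs about $E$. We choose them so that $x$ has no zeros on $bK'$, and so that the interior of $K'$ contains all nonregular points of $Y$ and all zeros and poles of $\theta$ in $Y$.

The double cover of $K'/G$ defined by $\sqrt x$ extends to a double cover of $\Sigma/G$ that is unbranched over $(Y\setminus K')/G$. Therefore $x=x_0s^2$, where $s$ is invariant and meromorphic near $K'$, and $x_0\in\Kc$ has even order at every point of $Y\setminus K'$. Multiplying $x_0$ by a square, we may assume that it has no poles there.

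Approximate $s$ on $K'$ by $\tilde s\in\Kc$ without poles in $Y\setminus K'$, and put $\tilde x=x_0\tilde s^2$. Next, approximate each $v_i$ by $\tilde v_i\in\Kc$ without poles in $Y\setminus K'$. At each zero of $\tilde x$ in $Y\setminus K'$, of order $2k$ say, we require $\tilde v_1$ to vanish to order exactly $k$ and the other $\tilde v_i$ to higher order. In both approximations we interpolate to high order at the nonregular points of $K'$ and at the zeros and poles of $\theta$, $x_0$, and $s$ in $K'$.

Put $\tilde y=-\sum q_i\tilde v_i^2/(2\tilde x)$. The null form $(\tilde xa+\tilde ya'+\sum\tilde v_ie_i)\theta$ is holomorphic and close to $\omega_1$ on $K'$. On $Y\setminus K'$ the functions $\tilde x,\tilde y$ are holomorphic without common zeros. This completes Step 1.

\smallskip\textbf{Step 2:} \emph{Adding poles of high order.}
Let $S_t$ be the spray of Lemma \ref{lem:spray} for $\omega_0$, $M=K$, and $P=E$. By \eqref{eq:uv} there are $u,v\in\Vc$, holomorphic on $Y$, such that $u\cdot u=u\cdot v=0$, $v\cdot v\not\equiv0$, $u\cdot\omega_0\not\equiv0$, and the components of $u$ are linearly independent over $\C$. The last property also holds for $S_tu$ when $t$ lies in a small ball $B$ about $0$.

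Fix a form $\omega$ from Step 1, very close to $\omega_0$. Let $N$ be as in \eqref{eq:N}, and let $\varphi\in\Kc$ have poles only in $E$. For small $\epsilon>0$ put
\begin{equation}\label{eq:omega'}
\omega'=S_t\exp(\epsilon\varphi N)\,\omega=\epsilon^2\varphi^2\psi\,S_tu+\epsilon\varphi S_tN\omega+S_t\omega,
\end{equation}
where $\psi=-\frac12(v\cdot v)(u\cdot\omega)\not\equiv0$. This form has no zeros or poles in $Y$. By (P1), some small $t\in B$ gives it the periods of $\omega_0$. It then integrates to an equivariant conformal minimal immersion $F:Y\to\R^n$ close to $F_0$ on $K$. It remains to choose $\varphi$, independently of $\epsilon$ and $t$.

\smallskip\textbf{Step 3:} \emph{The choice of $\varphi$.}
Fix $p\in E$, let $s=|G_p|$, and let $\zeta$ be a coordinate on $\Sigma/G$ centred at the image of $p$. Put $D=2\dim\Hc+2n$ and $J=sD$. By the Riemann--Roch theorem, for large $m$ we can prescribe the coefficients $c=(c_0,\ldots,c_D)$, $c_0\ne0$, in
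\[
\varphi^2=\zeta^{-2m}(c_0+c_1\zeta+\cdots+c_D\zeta^D+\cdots),
\]
simultaneously at one point of each orbit in $E$. We claim that if $m$ is large and $c$ is generic, then the projection of $F$ into every plane tends to infinity at $p$. By equivariance this proves the proposition.

Let $\ell_1,\ell_2$ be a basis of a plane. The functions $\ell_i\cdot S_tu$ and their nonconstant quotient $R=(\ell_1\cdot S_tu)/(\ell_2\cdot S_tu)$ have degrees bounded independently of $t$ and $\ell_i$. So for large $m$ the first term of \eqref{eq:omega'} dominates the others at $p$, in both components, to as high an order as we wish.

If $R(p)\notin\R\cup\{\infty\}$, the leading terms show that the projection tends to infinity at $p$. Otherwise we change the basis so that $R=w^k$ in a local coordinate $w$ centred at $p$, where $k\ge1$ is bounded. Write
\[
\beta=\varphi^2\psi\,(\ell_2\cdot S_tu)=w^{-\mu-1}\sum_{j\ge0}\beta_jw^j\,dw,\qquad\beta_0\ne0 .
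\]
For large $m$ we have $\mu>J+k+1$, and $\ell_2\cdot\omega'$ and $\ell_1\cdot\omega'$ equal $\epsilon^2\beta$ and $\epsilon^2w^k\beta$ up to factors $1+O(w^{J+1})$.

Suppose that $\ell_1\cdot F$ and $\ell_2\cdot F$ are bounded along a sequence $w=re^{\imath\vartheta}\to0$ with $\vartheta\to\vartheta_0$. Integrating, we get along this sequence
\begin{equation}\label{eq:two}
\sum_{j=0}^J\frac{\Re\big(\beta_je^{\imath(j-\nu)\vartheta}\big)}{j-\nu}\,r^j=o(r^J)\qquad\text{for $\nu=\mu$ and for $\nu=\mu-k$}.
\end{equation}
The terms with $j=0$ give $e^{\imath k\vartheta_0}=\pm1$. After rotating $w$, and changing the sign of $\ell_1$ if necessary, we may assume that $\vartheta_0=0$. Then $\Re\beta_0=0$. If $j\le J$ were the first index with $\Re\beta_j\ne0$, then \eqref{eq:two} would read
\[
-\Im\beta_0\,\vartheta\,(1+o(1))+\frac{\Re\beta_j}{j-\nu}\,r^j=o(r^j).
\]
The two values of $\nu$ would give two different limits for $\vartheta/r^j$. Hence $\Re\beta_j=0$ for all $j\le J$.

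Now $\beta_{si}$ is a linear combination of $c_0,\ldots,c_i$ in which $c_i$ has a nonzero coefficient. So for given $(t,\ell_1,\ell_2)$ and each of the $k$ possible coordinates $w$, we obtain $D+1$ independent real linear conditions on $c$. These conditions depend semialgebraically on $(t,\ell_1,\ell_2)$, which ranges over a set of real dimension at most $D$. The exceptional $c$ thus lie in a semialgebraic set of real dimension at most $2D+1$ in $\C^{D+1}$. This proves the claim.
\end{proof}

\subsection{Riemann--Hilbert deformations along curved discs}
Assume that $\Delta\ne\varnothing$ in \eqref{eq:X}, and set $M=\Sigma\setminus\mathring\Delta$. Let $\Fc$ be the set of nondegenerate equivariant conformal minimal immersions $F$, defined on a neighbourhood of $M$ with $E$ removed, such that $\di F$ has a pole at every point of $E$. A \emph{modification} of $F$ is a map $F+\Re\Phi\in\Fc$ with $\Phi$ equivariant and holomorphic near $M$. It has the same flux as $F$ and differs from $F$ by a bounded harmonic map.

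The equivariant Riemann--Hilbert theorem \cite[Theorem 3.3]{AF26} attaches flat discs, and we need curved ones. We follow the idea of \cite{AF15,ADFL15,ADFL19} of adding a term of high frequency to a spinor. A quadratic map that exists in every dimension will replace the spinor representation.

\begin{lemma}\label{lem:RH}
Let $F\in\Fc$, and let $I\subset bM$ be a closed arc disjoint from its other translates. Let $r:I\to[0,1]$ be continuous and vanish at the endpoints. Let $\gamma:I\times\cD\to\C^n$ be continuous, null, and holomorphic in the second variable, and assume that $\gamma\cdot\bc$ has no zeros for some null vector $\bc$. Put
\[
\varkappa(z,\xi)=F(z)+\Re\int_0^{r(z)\xi}\gamma(z,\zeta)\,d\zeta,\qquad z\in I,\ \xi\in\cD.
\]
Extend $\varkappa$ equivariantly to $GI$, and by $\varkappa(z,\xi)=F(z)$ to the rest of $bM$. Given $\epsilon>0$ and a compact set $K\subset\mathring M$, there is a modification $\wt F$ of $F$ with the following properties.
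\begin{enumerate}[\rm(a)]
\item $|\wt F-F|<\epsilon$ on $K$.
\item $\dist(\wt F(z),\varkappa(z,\T))<\epsilon$ for all $z\in bM$.
\item For each $z\in M\setminus E$, either $|\wt F(z)-F(z)|<\epsilon$, or there is $z'\in bM$ with $|F(z)-F(z')|<\epsilon$ and $\dist(\wt F(z),\varkappa(z',\cD))<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ahlfors's theorem \cite{Ahl}, applied to $M/G$, gives a nonconstant invariant holomorphic function $h$ on $M$ with $|h|=1$ on $bM$. It extends across $bM$ by reflection, and $dh\ne0$ there. Put $f=2\di F/dh$.

After a generic small change of the null vector $\bc$, we have $f\cdot\bc\ne0$ on $I$. Choose an equivariant holomorphic map $y$ near $M$ that is close to $\bc$ on $I$. After a generic perturbation, $f\cdot y\ne0$ on $bM$. The map $b=(f\cdot y)y-\frac12(y\cdot y)f$ is null, and $b\cdot f=(f\cdot y)^2$. On $I$ it is close to $(f\cdot\bc)\bc$, so $b\cdot\gamma\ne0$ on $I\times\cD$. Define
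\[
Q(w)=\frac{(b\cdot w)w-\frac12(w\cdot w)b}{b\cdot f},\qquad w\in\C^n .
\]
The vector $Q(w)$ is always null, and $Q(f)=f$. Near $bM$ it vanishes only if $b\cdot w=w\cdot w=0$, which defines a set of codimension two. Let $B\subset\mathring M$ be a finite invariant set containing $E$, the poles of $f$ and $b$, and the zeros of $b\cdot f$.

On the simply connected set $I\times\cD$ we can define
\[
\eta(z,\xi)=\Big(\frac{r(z)\,b\cdot f}{b\cdot\gamma(z,r(z)\xi)}\Big)^{1/2}\gamma(z,r(z)\xi),
\quad\text{so that}\quad Q(\eta)=r(z)\gamma(z,r(z)\xi).
\]
Extend $\eta$ equivariantly, and by zero, to $bM\times\cD$. Approximate it uniformly by a polynomial $\tilde\eta=\sum_i\eta_i(z)\xi^i$ whose coefficients are equivariant and meromorphic near $M$. By the Runge--Mergelyan theorem we can arrange that their poles in $M$ lie in $\{h=0\}$ and that they vanish to high order on $B\setminus\{h=0\}$. For odd $m$ put
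\begin{align*}
f_m&=Q\big(f+\sqrt m\,h^{(m-1)/2}\tilde\eta(\cdot,h^m)\big)\\
&=f+\sqrt m\,h^{(m-1)/2}L\big(\tilde\eta(\cdot,h^m)\big)+mh^{m-1}Q\big(\tilde\eta(\cdot,h^m)\big),
\end{align*}
where $L$ is linear with meromorphic coefficients. For large $m$ the difference $f_m-f$ is holomorphic on $M$, and it tends to zero locally uniformly in $\mathring M$.

Fix a thin collar $\Omega=\{|h|\ge1-\delta\}$ of $bM$, disjoint from $K$, $B$, and the graph $\Gamma$ of Lemma \ref{lem:spray}. It is foliated by arcs on which $\arg h$ is constant. Let $z'\in bM$ be the end of the arc through $z$. Along these arcs $\int|f_m\,dh|$ is bounded independently of $m$. The middle term contributes $O(m^{-1/2})$, and the measures $m|h|^{m-1}d|h|$ concentrate at $bM$. Integrating from the inner edge of $\Omega$, we therefore get
\begin{equation}\label{eq:RH}
\int^z(f_m-f)\,dh=\int_0^{h(z)^m}Q\big(\tilde\eta(z',\xi)\big)\,d\xi+o(1)
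\end{equation}
uniformly in $z\in\Omega$.

For large $m$ the form $f_m\,dh$ has no zeros outside $\Omega$. To remove zeros in $\Omega$, add to the argument of $Q$ a small generic combination of finitely many equivariant holomorphic maps that span $\C^n$ on $\Omega$ and vanish to high order on $B$. This works because the set to be avoided has codimension two. The added term can be so small that all the estimates persist.

By (P1), $S_{t_m}f_m\,dh-2\di F=d\Phi_m$ with $t_m\to0$, and $\Phi_m\to0$ uniformly on $M\setminus\Omega$. Since $\int|f_m\,dh|$ is bounded along the arcs, $\Phi_m(z)$ equals the right-hand side of \eqref{eq:RH} on $\Omega$. Thus $\wt F=F+\Re\Phi_m$ is as close as desired to $\varkappa(z',h(z)^m)$ on $\Omega$, provided that $\tilde\eta$ is close to $\eta$, $\delta$ is small, and $m$ is large. This gives (a)--(c).
\end{proof}

\section{Main lemmas}\label{sec:lemmas}

\subsection{A mean convex gauge for an arrangement of subspaces}
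The next lemma is a homogeneous form, for arrangements, of the principle of Lawson and Michelsohn \cite{LM} that thin tubes of codimension at least two can be attached to mean convex domains.

\begin{lemma}\label{lem:gauge}
Let $Z\subset\R^n$ be a $G$-invariant finite union of linear subspaces of codimension at least two. There are a $G$-invariant function $\sigma:\R^n\to[0,\infty)$, positively homogeneous of degree one and smooth off $Z$, and constants $c,C>0$ such that the following hold off $Z$.
\begin{enumerate}[\rm(i)]
\item $c\,\dist(\cdot,Z)\le\sigma\le C\,\dist(\cdot,Z)$.
\item $|\nabla\sigma|\ge c$, and $|D^i\sigma|\le C\sigma^{1-i}$ for $i=1,2,3$.
\item The trace of $D^2\sigma$ on the hyperplane $(\nabla\sigma)^\perp$ is at least $c/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the given subspaces, their intersections, and $\{0\}$. Let $Z_k$ be the union of its members of dimension at most $k$, and write $d_W=\dist(\cdot,W)$. We construct $\sigma$ for $Z_k$ by induction on $k$, with one more property.
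\begin{enumerate}[\rm(i)]\setcounter{enumi}{3}
\item There is $\delta>0$ such that, for every $W\in\mathcal A$ with $\dim W>k$, the function $\sigma$ is constant on the $O(W^\perp)$-orbit of each point of $U_W=\{d_W<\delta\sigma\}$.
\end{enumerate}
For $k=0$ take $\sigma=|x|$.

Let $\sigma$ be the function for $Z_{k-1}$. If $\dim W=k$ and $W\not\subset W'\in\mathcal A$, then $\sigma\le Cd_{W\cap W'}\le C'(d_W+d_{W'})$. Hence $U_W\cap U_{W'}=\varnothing$ once $\delta$ is small. Let $\kappa:(0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\delta/2,\infty)$. Let $f'(s)=\kappa(e^s)$, with $f(s)=0$ for large $s$. Define
\[
\tilde\sigma=\sigma\exp f\big(\log(d_W/\sigma)\big)\quad\text{on each $U_W$ with $\dim W=k$},
\]
and $\tilde\sigma=\sigma$ elsewhere. Then $\tilde\sigma\le\sigma$ is invariant and homogeneous. On $U_W$ it is comparable to $d_W$, and it is a constant multiple of $d_W$ where $d_W/\sigma$ is small. This gives (i) and the upper bounds in (ii). Property (iv) persists: $U_{W'}$ meets $U_W$ only if $W\subset W'$, and then $d_W$ is $O(W'^\perp)$-invariant.

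It remains to choose $\kappa$. By homogeneity we work at a point of $U_W\setminus W$ where $\sigma=1$, and we put $\tau=d_W<\delta$. The constants below do not depend on $\delta$ or $\kappa$, and $\delta$ is taken small compared with them. Set $\rho=\log\sigma$, $l=\log d_W$, $\tilde\rho=\log\tilde\sigma$, and $e=\nabla d_W$. By (iv), $\nabla\rho=a+be$ with $a\in W$. The normal derivatives of $\sigma$ vanish on $W$, so (ii) gives $|b|\le C\tau$ and $c\le|a|\le C$. Hence
\[
\nabla\tilde\rho=(1-\kappa)a+\big((1-\kappa)b+\kappa/\tau\big)e,\qquad |\nabla\tilde\rho|\asymp1+\kappa/\tau .
\]
This gives the lower bound in (ii).

Let $\nu=\nabla\tilde\rho/|\nabla\tilde\rho|$ and $s=\nu\cdot e$, and let $\mathrm{tr}$ denote the trace on $\nu^\perp$. We have
\[
D^2\tilde\rho=(1-\kappa)D^2\rho+\kappa D^2l+\tau\kappa'\,(\nabla l-\nabla\rho)^{\otimes2}.
\]
The three terms are estimated as follows.
\begin{itemize}
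\item If $\kappa<1$, then $\nu$ is within $C(|s|+\tau)$ of $\nabla\rho/|\nabla\rho|$. By (iii), $\mathrm{tr}\,D^2\rho\ge c-C(|s|+\tau)$.
\item A direct calculation gives $\mathrm{tr}\,D^2l=(\mathrm{codim}\,W-2+s^2)/\tau^2\ge s^2/\tau^2$.
\item The component of $\nabla l-\nabla\rho$ orthogonal to $\nu$ has length $|\nabla l\wedge\nabla\rho|/|\nabla\tilde\rho|\le C/(\tau+\kappa)$.
\end{itemize}
Fix a small constant $c_1>0$. If $\kappa\le c_1\tau$, then $s$ is small. If $\kappa\ge c_1\tau$, then $s$ is bounded below by a positive constant and $\kappa/\tau^2\ge c_1/\delta$ is large. Therefore
\[
\mathrm{tr}\,D^2\tilde\rho\ge
\begin{cases}
c_2-C\tau|\kappa'|/\tau^2,&\kappa\le c_1\tau,\\
c_2\kappa/\tau^2-C\tau|\kappa'|/\kappa^2,&\kappa\ge c_1\tau .
\end{cases}
\]
In the second case $\kappa^3/\tau^2\ge\tau^2$. So there is $\eta>0$ such that $\mathrm{tr}\,D^2\tilde\rho\ge c_2/2$ at every point where
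\[
\text{either}\quad\tau|\kappa'|\le\eta\tau^2,\qquad\text{or}\quad\kappa\ge c_1\tau\ \text{ and }\ \tau|\kappa'|\le\eta\kappa^3/\tau^2 .
\]

As $\tau$ decreases from $\delta/2$ to $\delta/4$, let $\kappa$ rise from $0$ to a constant $\kappa_0>0$, subject to the first condition. Keep $\kappa=\kappa_0$ down to a value $\tau_1$ with $c_1\tau_1\le\kappa_0$ and $4\tau_1^2\le\eta\kappa_0^3$. On $[\tau_1/2,\tau_1]$ let it rise to $1$ with $\tau|\kappa'|\le4$, so that the second condition holds. This proves (iii) for $\tau\ge\tau_1/2$, where $\tilde\sigma\asymp1$. For smaller $\tau$, the function $\tilde\sigma$ is a constant multiple of $d_W$ and (iii) is immediate.
\end{proof}

\subsection{The lifting lemma}
Note that $\sigma$ is Lipschitz on $\R^n$. We use the notation of Lemma \ref{lem:RH}. Small discs of the kind below were used in \cite{ADFL19} for minimally convex domains.

\begin{lemma}\label{lem:lift}
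Let $\sigma$ be as in Lemma \ref{lem:gauge}. There is a constant $C_\sigma$ with the following property. Given $F\in\Fc$, a compact set $K\subset\mathring M$, and $R,\epsilon>0$, there is a modification $\wt F$ of $F$ such that
\begin{enumerate}[\rm(a)]
\item $|\wt F-F|<\epsilon$ on $K$, and $|\wt F-F|<C_\sigma R+\epsilon$ on $M$;
\item $\sigma\circ\wt F>\sigma\circ F-\epsilon$ on $M\setminus E$;
\item $\sigma\circ\wt F>R$ on $bM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma(x_0)=1$. For $x$ near $x_0$ put $\nu=\nabla\sigma(x)/|\nabla\sigma(x)|$. By (ii) and (iii) we can choose orthonormal vectors $e_1,e_2\in\nu^\perp$, continuous in $x$, such that $\ba=e_1-\imath e_2$ satisfies $D^2\sigma(\ba,\bar\ba)\ge c'>0$. Put
\[
\lambda=-\frac{D^2\sigma(\ba,\ba)}{4|\nabla\sigma|},\qquad
\gamma_x(\xi)=\ba+2\lambda\xi\nu-\lambda^2\xi^2\bar\ba,\qquad
\alpha_x(\xi)=\Re\int_0^\xi\gamma_x .
\]
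The vector $\gamma_x(\xi)$ is null, and Taylor's formula gives
\[
\sigma(x+\alpha_x(\xi))=\sigma(x)+\tfrac14D^2\sigma(\ba,\bar\ba)|\xi|^2+O(|\xi|^3).
\]
For $x$ near $x_0$ and small $\xi$, the product of $\gamma_x(\xi)$ with the null vector $\overline{\gamma_{x_0}(0)}$ is close to $2$. By (ii), all these estimates are uniform in $x_0$.

Rescaling $x$ and $\xi$, we obtain constants $r_0,c_0\in(0,\frac12)$ with the following property. If $t\le\sigma(x_0)\le2t$, there is a continuous family of discs $\alpha_x:\cD\to\R^n$, for $|x-x_0|\le r_0t$, to which Lemma \ref{lem:RH} applies and which satisfies
\begin{equation}\label{eq:discs}
|\alpha_x|\le r_0t/5,\qquad\sigma(x+\alpha_x(\xi))\ge\sigma(x)+c_0t|\xi|^2 .
\end{equation}

Suppose that $\sigma\circ F\ge t>0$ on $bM$. Cover $bM/G$ by finitely many closed arcs, no point lying in more than two, such that slightly smaller subarcs still cover. Let $I_i\subset bM$ be lifts of these arcs, and choose $x_i\in F(I_i)$. We take the arcs so short that $F(I_i)$ has diameter less than $r_0t/4$ and $\sigma\circ F$ oscillates by less than $t/2$ on $I_i$.

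If $\sigma(x_i)>2t$, then $\sigma\circ F>3t/2$ on $I_i$, and we skip this arc. To the other arcs we apply Lemma \ref{lem:RH} one after another. On $I_i$ we use the discs \eqref{eq:discs} for $x_0=x_i$, centred at the current values of the map, with $r=1$ on the smaller subarc. This is permitted: up to small errors, a point of $I_i$ has been moved at most once before, so its image is still within $r_0t$ of $x_i$.

By \eqref{eq:discs} and the invariance of $\sigma$, each step decreases $\sigma\circ F$ on $M\setminus E$ by an arbitrarily small amount. On the orbit of the smaller subarc it increases $\sigma\circ F$ by almost $c_0t$. The resulting map satisfies $\sigma\circ\wt F\ge(1+c_0/2)t$ on $bM$ and is as close to $F$ on $K$ as desired. Also $|\wt F-F|\le t$ on $bM$, hence on $M$ by the maximum principle.

By (P2) we may assume that $t_0=\min_{bM}\sigma\circ F>0$. Repeat the construction for the levels $t_j=(1+c_0/2)^jt_0$ as long as $t_j\le R$. The sum of these levels is at most $(1+2/c_0)R$, and the lemma follows.
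\end{proof}

\subsection{Invariant planes}
The next lemma follows the scheme of Alarc\'on and L\'opez \cite{AL12}. No coordinate can be fixed globally, so we fix one on a single disc and use Cartan's lemma to restore equivariance. Let $\pi$ be the orthogonal projection onto an invariant plane $\Pi$.

\begin{lemma}\label{lem:invariant}
Let $K\subset\mathring M$ and $M\subset X$ be connected, smoothly bounded, invariant compact domains such that $M\setminus\mathring K$ is a union of annuli on which $G$ acts freely. Let $F$ be a nondegenerate equivariant conformal minimal immersion near $K$ with $|\pi F|>r>0$ on $bK$. Then $F$ is a uniform limit on $K$ of such immersions $\wt F$, defined near $M$, with $|\pi\wt F|>r$ on $M\setminus\mathring K$ and $|\pi\wt F|>r+1$ on $bM$.
\end{lemma}

\begin{proof}
Cut $M\setminus\mathring K$ into closed rectangles by an invariant family of disjoint crosscuts. We make them so narrow that each rectangle $D$ is disjoint from its other translates and has a unit vector $\ell_D\in\Pi$ with $\ell_D\cdot F>r$ on $D\cap bK$ and $\ell_{gD}=g\ell_D$. On the crosscut starting at $z\in bK$, extend $F$ along the segment from $F(z)$ to a large multiple of $F(z)$. By Theorem \ref{th:FF} we may assume that $F$ is defined near $M$, that $\ell_D\cdot F>r$ on the three inner sides of $D$, and that $\ell_D\cdot F>r+1$ at its two outer corners.

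Fix $D$, and let $\ell=\ell_D$ and $\ell'$ be an orthonormal basis of $\Pi$. Choose a closed disc $\Upsilon\subset D$ meeting $bD$ in an arc inside the outer side. We take it so large that $\ell\cdot F>r$ on $\overline{D\setminus\Upsilon}$ and $\ell\cdot F>r+1$ on the closure of the rest of the outer side. Let $C\subset D\setminus\Upsilon$ be a thin closed neighbourhood in $D$ of the three inner sides, and join $C$ to $\Upsilon$ by an arc $e$.

Let $R(\lambda)\in SO(n,\C)$ be the rotation through $\lambda\in\C$ in the plane spanned by $\ell'$ and a vector orthogonal to $\Pi$. Put $\omega=2\di F$. Since $\ell'\cdot\omega\not\equiv0$ on $e$, there is a continuous function $\lambda$ on $C\cup e\cup\Upsilon$, vanishing on $C\cup\Upsilon$, for which
\[
T=\ell'\cdot\Re\int_e(R(\lambda)-I)\,\omega>r+1+\max_\Upsilon|F|.
\]
(Give $\lambda$ a large imaginary part and a suitable real part on a subarc.) By Mergelyan's theorem, $\lambda$ is a uniform limit of functions $\lambda_j$ holomorphic near $D$.

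Put $A=(M\setminus GD)\cup GC$, so that $A\cap GD=GC$. Using a cutoff function, a bounded solution operator for $\bar\di$ on $M$, and averaging, we can split any equivariant $\mathfrak{so}(n,\C)$-valued map on $GC$, continuous and holomorphic in the interior, as a difference of such maps on $A$ and $GD$. The splitting is linear and bounded. As in Cartan's lemma, the implicit function theorem then gives equivariant maps $\alpha_j\to0$ on $A$ and $\beta_j\to0$ on $GD$ with $e^{\alpha_j}=R(\lambda_j)e^{\beta_j}$ on $C$. Let $\Theta_j:M\to SO(n,\C)$ be the equivariant map equal to $e^{\alpha_j}$ on $A$ and to $R(\lambda_j)e^{\beta_j}$ on $D$.

A neighbourhood of $M$ embeds equivariantly in a compact surface, so (P1) applies with $\Gamma\subset K$. It gives $t_j\to0$ such that $\Theta_jS_{t_j}\omega$ integrates to equivariant conformal minimal immersions $F_j$ of class $\mathscr C^1(M)$, with $F_j\to F$ on $A$. Since $R(\lambda_j)$ fixes $\ell$, we have $\ell\cdot F_j\to\ell\cdot F$ uniformly on $D$. Integration along $e$ gives $\ell'\cdot F_j\to\ell'\cdot F+T$ on $\Upsilon$. For large $j$ the required inequalities therefore hold on $GD$, and the inequalities on the other rectangles are preserved. Approximate $F_j$ by a map defined near $M$, using Theorem \ref{th:FF}, and repeat for the remaining orbits of rectangles.
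\end{proof}

\subsection{Minimal radial graphs over small sets}
The radial graph $\{e^{\varphi(p)}p\}$ of a function $\varphi$ on a domain in $S^2\subset\R^3$ is minimal if and only if
\begin{equation}\label{eq:radial}
\mathrm{div}(\nabla\varphi/W)=2/W,\qquad W=\sqrt{1+|\nabla\varphi|^2}.
\end{equation}
We write $|V|$ for the area of $V\subset S^2$.

\begin{lemma}\label{lem:leaves}
For every $L>0$ there are $\epsilon,C_0>0$ with the following property. Let $V\subset S^2$ be compact with $|V|<\epsilon$, let $p_0\in S^2$, and let $q_0\in T_{p_0}S^2$ with $|q_0|\le L$. Then there is $\varphi\in\mathscr C^\infty(S^2)$ that solves \eqref{eq:radial} near $V$ and satisfies $|\varphi|\le C_0$ and $\nabla\varphi(p_0)=q_0$.
\end{lemma}

\begin{proof}
By rotation we may fix $p_0$. Let $D_\delta$ be the closed disc of radius $\delta$ about $p_0$, where $\delta$ is small and fixed. For $|q|\le L+1$ choose $\varphi_q\in\mathscr C^\infty(S^2)$, smooth in $q$, equal to $-\log(p\cdot(p_0-q))$ on $D_{3\delta}$. There its radial graph is planar, and $\nabla\varphi_q(p_0)=q$. Let $\kappa$ be large. Choose a smooth function $0\le k\le\kappa$ that vanishes near $V\cup D_\delta$ and equals $\kappa$ outside a set $U$ with $|U\setminus D_\delta|<2\epsilon$. We solve
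\begin{equation}\label{eq:penal}
\mathrm{div}(\nabla\varphi/W)=2/W+k(\varphi-\varphi_q)\quad\text{on }S^2.
\end{equation}

\emph{Height estimate.} Let $\varphi$ be a solution, let $\psi\ge\varphi_q$ be smooth, and for $m\ge0$ put $w=(\varphi-\psi-m)_+$ and $A_m=\{w>0\}$. On $A_m$ we have $\nabla\varphi\cdot\nabla w/W\ge|\nabla w|-1-2\max|\nabla\psi|$. Multiplying \eqref{eq:penal} by $w$ and integrating gives
\[
\int|\nabla w|+m\int kw\le C_\psi|A_m|+2\int w .
\]
The same holds for $w=(\psi-\varphi-m)_+$ when $\psi\le\varphi_q$. We combine this with the Sobolev inequality $\|w\|_2\le C\int(|\nabla w|+w)$ and with $\int_Uw\le|U|^{1/2}\|w\|_2$. If $\delta,\epsilon$ are small and $\kappa m$ is large, we obtain
\[
\|w\|_2+\kappa m\int_{S^2\setminus U}w\le C_\psi|A_m| .
\]
It follows that $|A_{2m}\setminus U|\le C_\psi/(\kappa m^2)$, and that $(m'-m)|A_{m'}|\le C_\psi|A_m|^{3/2}$ for $m'>m$. By Stampacchia's lemma \cite[Chap.~II, Lemma B.1]{KS}, the latter inequality gives $\varphi-\psi\le2m+C_\psi|A_{2m}|^{1/2}$. With $m=\kappa^{-1/3}$ we get
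\begin{equation}\label{eq:height}
\varphi-\psi\le C_\psi\big(\kappa^{-1/6}+|A_0\cap U|^{1/2}\big),
\end{equation}
and there is an analogous lower bound.

Taking $\psi=\varphi_q$ shows that $|\varphi-\varphi_q|\le C_1$, where $C_1$ is independent of $V$, $\epsilon$, and $\kappa$. Next take $\psi=\varphi_q\pm C_1\chi$, where $\chi\geq 0$ equals $1$ on $D_\delta$ and is supported in $D_{2\delta}$. Then $A_0\cap D_\delta=\varnothing$, so
\begin{equation}\label{eq:close}
|\varphi-\varphi_q|\le C(\kappa^{-1/6}+\sqrt\epsilon)
\end{equation}
outside $D_{2\delta}$. On $D_{2\delta}$ the function $\varphi_q$ also solves \eqref{eq:penal}, so the comparison principle extends \eqref{eq:close} to all of $S^2$.

\emph{Gradient estimate.} We use Korevaar's method \cite{Kor}, with constants that may depend on $k$. On the graph of $\varphi$ in $S^2\times\R$, let $t$ be the height, $\Theta=1/W$, and $H=2\Theta+k(t-\varphi_q)$. Then $|\nabla t|^2=1-\Theta^2$ and $\Delta t=H\Theta$. The ambient Ricci curvature is nonnegative, $k\ge0$, and the horizontal part of $\nabla t$ has length at most $\Theta$. Hence the Jacobi equation gives
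\[
\Delta\Theta\le-\nabla H\cdot\nabla t\le-2\nabla\Theta\cdot\nabla t+C\Theta .
\]
At a minimum of $\Theta e^{-\lambda t}$, $\lambda>0$, we have $\nabla\Theta=\lambda\Theta\nabla t$ and $\Delta\log\Theta\ge\lambda\Delta t$. Therefore $\lambda^2(1-\Theta^2)\le C(1+\lambda)$ there. For large $\lambda$ this bounds $\Theta$ from below at that point, and hence everywhere.

\emph{Existence.} Higher estimates now follow from standard theory \cite[Chaps.~6 and 13]{GT}. The linearisation of \eqref{eq:penal} is invertible, since its term of order zero is $-k\le0$ and $k\not\equiv0$. The estimates hold uniformly along the linear deformation of $(k,\varphi_q)$ to $(\kappa,0)$, and for the latter data $\varphi=-2/\kappa$ is a solution. The continuity method gives a solution of \eqref{eq:penal}. It is unique by the comparison principle, and it depends continuously on $q$.

Over $D_\delta$ the radial graph of $\varphi$ is minimal. It is stable, because the dilations give a positive Jacobi field. Schoen's curvature estimate \cite{Sch} and \eqref{eq:close} show that near the point over $p_0$ it is $\mathscr C^1$-close to the planar graph of $\varphi_q$. Thus $|\nabla\varphi(p_0)-q|\le1$ for all $|q|\le L+1$, if $\kappa$ is large and $\epsilon$ is small. By Brouwer's theorem, $\nabla\varphi(p_0)=q_0$ for some $q$.
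\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:FF} it suffices to approximate a given nondegenerate equivariant conformal minimal immersion of $X$ on a large invariant compact domain $K$ that is a deformation retract of $X$. Write $X$ as in \eqref{eq:X}. Apply Proposition \ref{prop:ends}, taking as punctures the set $E$ together with the centres of the discs in $\Delta$. We obtain an approximating map $F_0$ with the same flux, all of whose projections into planes tend to infinity at $E$. If $\Delta=\varnothing$, this proves the theorem, including its last assertion. Otherwise $F_0\in\Fc$.

Let $Z_j$ be the union of the subspaces $g\Pi_i^\perp$ for $g\in G$ and $i\le j$. Put $m_j=\dist(\cdot,Z_j)$, and let $\sigma_j$ be given by Lemma \ref{lem:gauge} for $Z_j$. Choose $C_j\ge\max\{1,C_{\sigma_j}\}$ with $\sigma_j/C_j\le m_j$, and set
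\[
R_j=C_{j+1}(j+3),\qquad T_j=C_{j+1}R_j+j+3 .
\]
We construct successive modifications $F_j$ of $F_0$, compact sets $K_1\subset K_2\subset\cdots$ exhausting $\mathring M$ with $K\cup E\subset\mathring K_1$, and numbers $\epsilon_j>0$, as small as desired, such that
\begin{enumerate}[\rm(a$_j$)]
\item $m_j\circ F_j>T_j$ on $M\setminus K_j$,
\item $|F_{j+1}-F_j|<\epsilon_j$ on $K_j$,
\item $m_j\circ F_{j+1}>j$ on $M\setminus K_j$.
\end{enumerate}
Lemma \ref{lem:lift} for $\sigma_1$ gives $F_1$, close to $F_0$ on $K$, and a set $K_1$ satisfying (a$_1$).

Assume (a$_j$). We apply Lemma \ref{lem:lift} twice with $\sigma_{j+1}$, each time with error less than $\epsilon_j/2<1$. The first application uses the set $K_j$ and the level $R_j$. It gives $F'$ with $|F'-F_j|<C_{j+1}R_j+1$ on $M$. Hence $m_j\circ F'>j+2$ on $M\setminus K_j$. Moreover, $\sigma_{j+1}\circ F'>R_j$ outside a compact set $K'\subset\mathring M$ containing $K_j$.

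The second application uses the map $F'$, the set $K'$, and the level $C_{j+1}T_{j+1}$. It gives $F_{j+1}$ satisfying (b$_j$). On $K'\setminus K_j$, condition (c$_j$) holds by approximation. On $M\setminus K'$, Lemma \ref{lem:lift}(b) gives
\[
m_j\circ F_{j+1}\ge m_{j+1}\circ F_{j+1}>(R_j-1)/C_{j+1}>j .
\]
Finally, $m_{j+1}\circ F_{j+1}>T_{j+1}$ on $bM$, so (a$_{j+1}$) holds for a large set $K_{j+1}$.

If the $\epsilon_j$ decrease fast enough, then $F_j$ converges to a nondegenerate equivariant conformal minimal immersion $F:X\to\R^n$ that has the flux of $F_0$ and is close to $F_0$ on $K$. The difference $F-F_0$ is bounded near $E$, so all projections of $F$ into planes tend to infinity at $E$. By (b$_j$) and (c$_j$), $m_j\circ F>j-1$ on $K_{j+1}\setminus K_j$. For $j\ge i$, the norm of the projection of $F$ into $\Pi_i$ is at least $m_j\circ F$. So this projection also tends to infinity at $bM$.
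\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Theorem \ref{th:main} shows that (a) implies (b), which implies (c). Let $F$ be as in (c). It is proper, hence complete. We show that every annular end $A$ has finite total curvature. Then (a) follows from Huber's theorem \cite{Oss86}.

We may assume that $F\ne0$ on $A$. Put $u=\log|F|$ and $p=F/|F|:A\to S^2$, and let $\bn$ be the Gauss map. For almost every $v\in S^2$ the set $p^{-1}(v)$ is compact. Hence $|p(A')|\to0$ as the subend $A'\subset A$ shrinks.

\smallskip\textbf{Step 1:} \emph{$\bn\cdot p\to0$ at infinity.}
Like the cone lemma in \cite{HM}, this rests on counting tangencies with a minimal foliation. Given $\eta>0$, take $\epsilon$ and $C_0$ from Lemma \ref{lem:leaves} with $L=1/\eta$. Choose a subend $A'$ with $|p(A')|<\epsilon$, bounded by a circle $\gamma_1$.

Suppose that $x\in A'$ satisfies $|\bn\cdot p|(x)\ge\eta$ and $u(x)>\max_{\gamma_1}u+2C_0$. Let $A''\subset A'$ be a compact annulus containing $x$, bounded by $\gamma_1$ and a circle $\gamma_2$ on which $u>u(x)+2C_0$. Apply the lemma with $V=p(A'')$ and $p_0=p(x)$. We choose $q_0$ so that the dilate of the radial graph of $\varphi$ through $F(x)$ is tangent to the surface at $x$.

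The function $\rho=u-\varphi\circ p$ is real analytic on $A''$, with $\rho<\rho(x)$ on $\gamma_1$ and $\rho>\rho(x)$ on $\gamma_2$. Its level sets are the intersections of the surface with the dilates of the graph, which are minimal over $V$. By the maximum principle, $\rho$ has no interior local extrema. So every component of $\{\rho>\rho(x)\}$ contains $\gamma_2$, and every component of $\{\rho<\rho(x)\}$ contains $\gamma_1$. Both sets are therefore connected.

On the other hand, two tangent minimal surfaces cross in at least four sectors, so $\rho-\rho(x)$ changes sign at least four times around $x$. Join two positive sectors by a Jordan curve in $\{\rho>\rho(x)\}\cup\{x\}$. Since $A''$ is planar, this curve separates two negative sectors, a contradiction.

\smallskip\textbf{Step 2:} \emph{The second fundamental form satisfies $|F|\,|\mathrm{II}|\to0$.}
Let $x$ be far out. By Step 1, on the intrinsic disc of radius $|F(x)|/4$ about $x$ the Gauss map omits a cap of fixed size about $p(x)$. Osserman's estimate \cite{Oss60} says that the curvature at the centre of such a disc is at most a constant times the inverse square of its radius. Hence $|F|\,|\mathrm{II}|$ is bounded. After scaling by $1/|F(x)|$, smaller discs subconverge smoothly to minimal surfaces on which $\bn\cdot F=0$. These are pieces of cones, hence flat, which proves the claim.

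\smallskip\textbf{Step 3:} \emph{The level curves of $u$ have bounded spherical length.}
By Step 1, $u$ has no critical points far out. So for large $T$ the set $\gamma_T=\{u=T\}$ is a single circle homotopic to the core of $A$. By Steps 1 and 2, the geodesic curvature of the spherical curve $c_T=p(\gamma_T)$ tends to zero uniformly as $T\to\infty$.

Triangulate $S^2$ by geodesic triangles of diameter less than $1/100$. After a generic rotation, the vertex set $P$ has compact preimage under $p$. For large $T$ the free homotopy class of $c_T$ in $S^2\setminus P$ is then independent of $T$. The lifted triangles in the universal cover of $S^2\setminus P$ are the vertices of a tree, the dual graph. After a small perturbation making $c_T$ transverse to the edges, a lift of $c_T$ defines an infinite walk in this tree.

For large $T$ the walk never leaves a vertex, reaches distance two from it, and returns. Indeed, a shortest such excursion stays within distance two of its starting vertex. The corresponding arc lies in a cap of radius $3/100$, so it has length less than $1/10$, since its curvature is small. It crosses each of two different sides of one triangle twice. A short arc of small curvature that meets a great circle twice is $\mathscr C^1$-close to that circle. The great circles containing the two sides would thus be arbitrarily close as $T\to\infty$, which is false.

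It follows that every vertex visited between two given times is within distance one of the geodesic joining the vertices visited at those times. So concatenating two pieces of the walk loses at most $2$ from the sum of their displacements. A subarc of length one has endpoints at spherical distance more than $1/2$, so its displacement in the tree is at least $49$. The translation length of the deck transformation associated with $c_T$ is therefore at least $47$ times the length of $c_T$. This translation length does not depend on $T$, so the lengths of the $c_T$ are bounded.

\smallskip
For large $T$ the space curve $F(\gamma_T)$ has curvature at most $2e^{-T}$. By Step 3, the total geodesic curvature of $\gamma_T$ is bounded. The Gauss--Bonnet formula on the annuli between these curves shows that $A$ has finite total curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:invariant}]
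If $F$ is equivariant, then $\pi F(x)\in\Pi$ is fixed by $G_x$. The points with nontrivial stabiliser form a closed discrete set, so the condition is necessary.

Assume that it holds, and let $F_0:X\to\R^n$ be given by Theorem \ref{th:FF}. Exhaust $X$ by connected, smoothly bounded, invariant Runge compact domains $K_j\subset\mathring K_{j+1}$, with $K_1$ containing the finitely many exceptional points. By (P2) and a dilation, there is a nondegenerate equivariant conformal minimal immersion $F_1$ near $K_1$ with $|\pi F_1|>1$ on $bK_1$.

Suppose that $F_j$ is given near $K_j$ with $|\pi F_j|>j$ on $bK_j$. The domain $K_{j+1}$ is a regular neighbourhood of an invariant admissible set $S$. This set consists of $K_j$, small discs about the points of $K_{j+1}\setminus K_j$ with nontrivial stabiliser, and finitely many arcs attached to these.

On the disc about such a point $x$ we use the map $F_0+v_x$, where $v_x\in\Pi$ is a long vector fixed by $G_x$ and $v_{gx}=gv_x$. The complement of a disc in $\Pi$ is connected, so we can extend the map over the arcs keeping $|\pi F_j|>j$. By Theorem \ref{th:FF} we may assume that it is defined on a thin invariant regular neighbourhood $K$ of $S$, with $|\pi F_j|>j$ on $K\setminus\mathring K_j$. Lemma \ref{lem:invariant} then gives $F_{j+1}$ near $K_{j+1}$, as close to $F_j$ on $K_j$ as desired, such that
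\[
|\pi F_{j+1}|>j\ \text{ on }K_{j+1}\setminus\mathring K_j,\qquad|\pi F_{j+1}|>j+1\ \text{ on }bK_{j+1}.
\]
If the approximations are close enough, the limit $F$ is an equivariant conformal minimal immersion with $|\pi F|>j-1$ on $K_{j+1}\setminus K_j$ for all $j$. Hence $\pi F$ is proper.
\end{proof}

\end{document}
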